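\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Nodal Curves on the Atiyah Ruled Surface]{Nodal Curves on the Atiyah Ruled Surface over an Arbitrary Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Severi variety, elliptic ruled surface, nodal curve}
\subjclass{14H10, 14H20, 14H52, 14J26}

\begin{abstract}
On the Atiyah ruled surface over any complex elliptic curve, every component of a Severi variety of genus at least two has a nodal general member. In genus one we determine the singularities exactly over a general elliptic curve, and we show that over an arbitrary one the sharp bound for their multiplicity is five.
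\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the singularities of a general curve of given geometric genus on an elliptic ruled surface.

Fix a smooth elliptic curve $E$ and a nonsplit extension $\mathscr E$ of $\OO_E$ by $\OO_E$. The surface $\pi:R=\PP\mathscr E\to E$ is the \emph{Atiyah ruled surface} over $E$. We write $D$ for its section with $D^2=0$ and $R_p$ for its fiber over $p\in E$. The Severi variety $V_{R,L,g}\subset|L|$ parametrizes the integral curves of geometric genus $g$.

Chang, Chen and Zahariuc \cite[Theorem 1.1]{CCZ} proved that for $E$ general, $L$ ample and $g\ge1$, a general member of $V_{R,L,g}$ is nodal if $L.D\ge2$, and has at worst nodes and ordinary triple points if $L.D=1$. For $g\ge2$ we remove both the triple points and the hypothesis on $E$. For $g=1$ neither can be removed, and we find the optimal bound on multiplicities.

\begin{Theorem}\label{main}
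Let $R$ be the Atiyah ruled surface over an arbitrary smooth elliptic curve $E$, let $L$ be ample and let $g\ge1$. Let $[C]$ be a general member of any irreducible component of $V_{R,L,g}$.
\begin{itemize}
\item If $g\ge2$ or $L.D\ge2$, then $C$ is nodal.
\item If $g=L.D=1$, then each singular point of $C$ consists of at most five smooth branches, and the bound five is attained for suitable $E$ and $L$. On the whole of $C$ at most one pair of branches is tangent, and such a pair has intersection number $2$.
\end{itemize}
\end{Theorem}

Since $K_R=-2D$, the inequality $L.D\ge2$ means $-K_R.C\ge4$. In that range the statement is classical deformation theory and holds for every $E$; see \cite[pp.~108--111]{HM} and \cite[Section 1]{CCZ}. We therefore only treat $L=mD+R_p$ with $m\ge1$.

If such a curve has genus one, its normalization $F$ maps to $E$ by an isogeny of degree $m$. In terms of this isogeny we can say more.

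\begin{Theorem}\label{genusone}
Let $L=mD+R_p$. For $[C]\in V_{R,L,1}$, let $A\subset F$ be the kernel of the isogeny $F\to E$.
\begin{enumerate}
\item Suppose that $j(E)$ lies outside a finite set of algebraic numbers that depends only on $m$. If $F[2]\subset A$, the singularities of $C$ are exactly one ordinary triple point and $m-4$ nodes. Otherwise they are $m-1$ nodes.
\item For every $m\ge3$ there are $E$ and $C$ such that $C$ has a non-ordinary singular point. Non-ordinary points of multiplicity $2,3,4,5$ occur for $m=3,5,10,12$, respectively.
\item Suppose that $|j(E)|=1$ for some absolute value on $\CC$ extending the $2$-adic one; for example, let $j(E)$ be an odd integer. Then, for all $m$, every $C$ has only nodes and ordinary triple points, and $C$ is nodal when $m$ is odd.
\end{enumerate}
\end{Theorem}

We will see that $V_{R,L,1}$ has $\sigma_1(m)=\sum_{d\mid m}d$ components. The condition $F[2]\subset A$ holds on $\sigma_1(m/4)$ of them if $4\mid m$, and on none otherwise. One question in genus one is left open: we do not know whether an \emph{ordinary} point of multiplicity $4$ or $5$ occurs for some special $E$.

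Part (1) sharpens \cite[Theorem 1.2]{CCZ}, where triple points are shown to occur for general $E$ precisely when $4\mid m$. That paper does not count them, and \cite[Proposition 2.5]{CCZ} allows for further triple points coming from $6$-torsion, which we exclude. There is an analogous result for genus two curves on abelian surfaces, due to Knutsen and Lelli-Chiesa \cite{KL}.

The members of $|mD+R_p|$ are the tangential covers of Treibich and Verdier (see \cite{Ser}), and also the spectral curves of the elliptic Calogero--Moser system. In the last remark of \cite{GK}, Grushevsky and Krichever state without proof that a Zariski open set of the spectral curves of given geometric genus, with $E$ varying, consists of nodal curves.

Our proof for $g\ge2$ uses the equations of these curves found by D'Hoker and Phong \cite{DP}. As in \cite[Section 5]{CCZ}, we break the curve into $g$ elliptic pieces. The new step is to compute how the pieces perturb one another: a term of second order destroys tangencies, and a term of second or third order destroys triple points. The bound five comes from the theorem of Lin and Wang \cite{LW} that the Green function of a torus has at most five critical points. We adapt the proof of Bergweiler and Eremenko \cite{BE} to all level sets of the gradient. Part (3) is related to the work of Zapponi \cite{Zap}, who found the link between Lam\'e curves and supersingularity in characteristic $2$.

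\subsection*{Conventions}
The ground field is $\CC$. The origin of an elliptic curve $F$ is $o$, and $F[N]$ is its $N$-torsion subgroup. A singular point is \emph{ordinary} if its branches are smooth and pairwise transverse. Statement numbers in \cite{CCZ} refer to the arXiv version.

\section{Curves on the Atiyah Ruled Surface}

Write $E=\CC/\Lambda$. We use the model
\[
R=(\CC\times\PP^1)/\Lambda,\qquad \lambda\cdot(z,w)=(z+\lambda,w+\bar\lambda),\qquad D=\{w=\infty\}.
\]
The function $w-\bar z$ is well defined and proper on $U=R\setminus D$. It is harmonic and nonconstant on every holomorphic curve, so $U$ contains no complete curve. In particular the $\Ga$-torsor $U\to E$ is nontrivial, and $R$ is indeed the Atiyah surface. The group $U=\CC^2/\Lambda$ acts on $R$ by translations, so we may take $p=o$. Put $L_m=mD+R_o$. Its members have arithmetic genus $m$.

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $\Lambda$, and let $\kappa=\operatorname{area}(E)/\pi$. By the Legendre relation, $\zeta(z+\lambda)-\zeta(z)=\mu\lambda+\bar\lambda/\kappa$ for a constant $\mu$. Set
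\[
\theta(z)=e^{-\mu z^2/2}\sigma(z),\qquad \xi_E=\kappa\,\theta'/\theta,\qquad Z_E(z)=\xi_E(z)-\bar z .
\]
Then $\xi_E$ is odd and has simple poles of residue $\kappa$ along $\Lambda$. Moreover
\[
\xi_E(z+\lambda)=\xi_E(z)+\bar\lambda,\qquad \xi_E'=-\kappa(\wp+\mu),\qquad \theta(z+\lambda)=c_\lambda e^{\bar\lambda z/\kappa}\theta(z)
\]
for constants $c_\lambda$. Thus $Z_E$ is an odd real analytic function on $E\setminus\{o\}$, and it vanishes at the three points of order $2$. Up to a constant factor it is the Hecke form, that is, the derivative of the Green function. We define $\xi_F$ and $Z_F$ in the same way for any $F=\CC/\Lambda'$.

Following \cite{DP}, let $X=w-\kappa\,\partial/\partial z$. For a polynomial $H$ put
\[
\Phi_H=H(X)\theta=\sum_{k\ge0}\frac{(-\kappa)^k}{k!}H^{(k)}(w)\,\theta^{(k)}(z).
\]

\begin{Proposition}\label{equations}
The map $H\mapsto\Phi_H$ identifies the polynomials of degree at most $m$ with $H^0(L_m)$. If $\deg H=d$, the divisor of $\Phi_H$ is $(m-d)D+C_H$, where $C_H\in|L_d|$ is integral and meets $D$ transversely at one smooth point. If $d=0$, then $C_H=R_o$. For $m\ge1$ a general member of $|L_m|$ is smooth.
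\end{Proposition}

\begin{proof}
The operator $X$ preserves the relation $h(z+\lambda,w+\bar\lambda)=c_\lambda e^{\bar\lambda z/\kappa}h(z,w)$. Also $\Phi_H$ has degree exactly $d$ in $w$. So $\Phi_H$ is a section of $L_m$ vanishing to order $m-d$ along $D$, and the map is injective. It is surjective because $\pi_*L_m$ is an iterated extension of $m+1$ copies of $\OO_E(o)$, which gives $h^0(L_m)=m+1$.

Every component of $C_H$ meets $D$, and $C_H.D=1$. This proves the assertions about $C_H$. The last statement follows from Bertini's theorem, since $\theta$ and $X\theta=w\theta-\kappa\theta'$ have no common zero.
\end{proof}

\begin{Proposition}\label{param}
The members of $V_{R,L_m,1}$ are the images of the maps
\[
f:F=\CC/\Lambda'\to R,\qquad f(x)=(x,\xi_F(x)+w_0),
\]
where $\Lambda'\subset\Lambda$ has index $m$ and $w_0\in\CC$. Each $f$ is an immersion and is birational onto its image. Let $A=\Lambda/\Lambda'$ and let $x\ne y$ be points of $F$.
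\begin{enumerate}
\item We have $f(x)=f(y)$ if and only if $x,y\neq o$, $x-y\in A$ and $Z_F(x)=Z_F(y)$.
\item In that case the two branches are tangent if and only if $y=-x$. If they are, then $Z_F(x)=0$ and their intersection number is $2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $F$ be the normalization of a member of $V_{R,L_m,1}$, with origin the point over $D$. Then $F\to E$ is an isogeny $\CC/\Lambda'\to\CC/\Lambda$ of degree $m$. The function $w-\xi_F$ on $F$ has at most one simple pole, so it is constant. Conversely, for $f$ as in the statement, $f^*D$ is the reduced point $o$. Hence $f$ is birational onto a curve that has degree $m$ over $E$ and cuts out $o$ on $D$. Such a curve lies in $|L_m|$.

Statement (1) is the definition of $R$ as a quotient. In coordinates centered at $f(x)$, the branch at $x$ is the graph of
\begin{equation}\label{branch}
\varphi_x(t)=\xi_F(x+t)-\xi_F(x).
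\end{equation}
Two slopes agree exactly when $\wp_F(x)=\wp_F(y)$, that is, when $y=-x$. Then $Z_F(x)=Z_F(-x)=-Z_F(x)$. Also $x\notin F[2]$, so $\xi_F''(x)-\xi_F''(-x)=2\xi_F''(x)\ne0$.
\end{proof}

The components of $V_{R,L_m,1}$ therefore correspond to the $\sigma_1(m)$ sublattices $\Lambda'$, and $F[2]\subset A$ means $\Lambda'\subset2\Lambda$. Our results in genus one reduce to four statements about $Z_F$.

\begin{Proposition}\label{generic}
For each $N\ge3$, the following hold whenever $j(F)$ lies outside a finite set of algebraic numbers.
\begin{enumerate}
\item $Z_F(x)\ne0$ for all $x\in F[N]\setminus F[2]$.
\item If $x,x+a,x+b$ are distinct points in one fiber of $Z_F$, with $a,b\in F[N]$, then $a,b\in F[2]$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{zeros}
For every real number $r$ with $1/4<r<1/2$ there is $t>0$ such that $Z_F(r)=0$ for $\Lambda'=\ZZ+\ZZ(\frac12+it)$.
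\end{Proposition}

\begin{Proposition}\label{five}
For every $F$, each fiber of $Z_F$ has at most five points.
\end{Proposition}

\begin{Proposition}\label{twoadic}
Suppose that $F$ has good ordinary reduction for an absolute value on $\CC$ extending the $2$-adic one. Let $x_1,\dots,x_e$ be distinct points in one fiber of $Z_F$ whose differences are torsion. Then $e\le3$. If the differences have odd order, then $e\le2$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{genusone} and of Theorem \ref{main} for $g=L.D=1$]
By Propositions \ref{param} and \ref{five}, at most five branches pass through any point. The fiber $Z_F^{-1}(0)$ contains the three points of order $2$, so it contains at most one other pair $\pm x$. This gives the second part of Theorem \ref{main}, apart from sharpness, which follows from Theorem \ref{genusone}(2).

For (1), apply Proposition \ref{generic} with $N=4m$, and discard the finitely many $E$ that are quotients of an exceptional $F$ by a subgroup of order $m$. A tangent pair $\pm x$ has $2x\in A$, so it is excluded by Proposition \ref{generic}(1). If at least three points of $F$ have the same image, their differences have order $2$ by Proposition \ref{generic}(2). For $a$ of order $2$, the function $Z_F(x+a)-Z_F(x)$ is elliptic of degree $2$, and it vanishes at the other two points of order $2$. So the points in question are the three points of order $2$. These have the same image exactly when $F[2]\subset A$. The number of nodes follows from $\delta(C)=m-1$.

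For (2), let $r=(\ell-1)/(2\ell)$ if an odd prime $\ell$ divides $m$, and let $r=3/8$ otherwise. Take $F$ from Proposition \ref{zeros}, $A=\langle1/m\rangle$ and $E=F/A$. Then $2r\in A$, so the branches at $\pm r$ are tangent. For any $A$ containing $2r$, the other branches through that point are the points of order $2$ in $r+A$. Let $\varepsilon\ne1/2$ be a point of order $2$. The following choices give the stated multiplicities.
\[
\begin{array}{c|cccc}
r&1/3&3/10&3/10&1/3\\
A&\langle1/3\rangle&\langle1/5\rangle&\langle1/5,\varepsilon\rangle&\langle1/3\rangle+F[2]\\
m&3&5&10&12\\ \hline
\text{multiplicity}&2&3&4&5
\end{array}
\]

For (3), recall that $0$ is the only supersingular $j$-invariant in characteristic $2$. So $E$ has good ordinary reduction, and so does the isogenous curve $F$. Proposition \ref{twoadic} gives the bounds on the number of branches. It also excludes a tangent pair $\pm x$, because $\pm x$ and the points of order $2$ would be five torsion points in $Z_F^{-1}(0)$.
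\end{proof}

\section{Torsion Points on Degenerating Elliptic Curves}

We prove Propositions \ref{generic} and \ref{zeros} by letting $F$ degenerate. Let $\Lambda'=\ZZ+\ZZ\tau$, and write $x=r+s\tau$ with $r,s$ real. Put $u=e^{2\pi ix}$ and $q=e^{2\pi i\tau}$. The product formula for $\sigma$ gives
\begin{equation}\label{expansion}
\frac{Z_F(x)}{2i\im\tau}=s-\frac12-\sum_{n\ge0}\frac{q^nu}{1-q^nu}+\sum_{n\ge1}\frac{q^nu^{-1}}{1-q^nu^{-1}} .
\end{equation}
Hence, uniformly for $r\in\RR$ and $s$ in a compact subset of $(0,1)$,
\begin{equation}\label{limit}
\frac{Z_F(r+s\tau)}{2i\im\tau}\longrightarrow s-\frac12\qquad\text{as }\im\tau\to\infty .
\end{equation}
Note also that multiplying both $\Lambda'$ and $x$ by $c\in\CC^*$ multiplies $Z_F(x)$ by $\bar c$.

\begin{proof}[Proof of Proposition \ref{generic}]
For nonzero $a\in F[N]$ let $\beta_a(x)=Z_F(x+a)-Z_F(x)$. This is an elliptic function with simple poles at $o$ and $-a$, and $\sum_{k=0}^{N-1}\beta_a(x+ka)=0$. These properties determine it up to a scalar; it is the function of \cite[Proposition 2.3]{CCZ}. So its zero divisor varies algebraically over the irreducible modular curve $Y(N)$, and this family is defined over $\overline\QQ$.

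Label the $N$-torsion points by their coordinates $(r,s)\in(\frac1N\ZZ/\ZZ)^2$. A failure of (1) means that $\beta_{2x}(-x)=2Z_F(x)$ vanishes. A failure of (2) means that $\beta_a$ and $\beta_b$ have a common zero. For fixed labels, each condition defines a closed subset of $Y(N)$ over $\overline\QQ$, and we must show that it is a proper subset. Suppose that it is not. Then the condition holds for all $\tau$, and it still holds after we apply any element of $\operatorname{SL}_2(\ZZ/N\ZZ)$ to the labels.

This group is transitive on the points of each order $n\ge2$ dividing $N$. So the proportion of its elements that move a given point of order $n$ into $\{s=0\}$ is
\begin{equation}\label{proportion}
\frac1n\prod_{\ell\mid n,\ \ell\text{ prime}}\Big(1+\frac1\ell\Big)^{-1}\le\frac13,
\end{equation}
with equality only for $n=2$.

In case (1) we may therefore assume $s(2x)\ne0$. Then $s(x)\ne0,\frac12$, and \eqref{limit} shows that $Z_F(x)\ne0$ for large $\im\tau$, a contradiction.

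In case (2) the nonzero points $a,b,a-b$ do not all have order $2$. By \eqref{proportion} we may assume that $s(a),s(b),s(a-b)$ are all nonzero. Let $\im\tau\to\infty$ along a sequence for which $s(x)$ converges in $\RR/\ZZ$, where $x$ is the common zero. The limits of $s(x),s(x+a),s(x+b)$ are distinct, so two of them are nonzero. By \eqref{limit}, $Z_F$ eventually takes different values at the two corresponding points, again a contradiction.
\end{proof}

Zeros of $Z_F$ other than the half periods are well known \cite{LW}. We include a short argument for the ones we need.

\begin{proof}[Proof of Proposition \ref{zeros}]
The lattice is stable under conjugation, so $Z_F(r)$ is a continuous real function of $t$. By \eqref{expansion}, $Z_F(r)/t\to\cot\pi r>0$ as $t\to\infty$. We can also write $\Lambda'=2it(\ZZ+\ZZ\tau)$ with $\tau=\frac12+\frac{i}{4t}$, and $r/(2it)\equiv r+(1-2r)\tau$ modulo $\ZZ\tau$. By \eqref{limit} and the scaling rule, $Z_F(r)\to\frac12-2r<0$ as $t\to0$. So $Z_F(r)$ vanishes for some $t$.
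\end{proof}

\section{Proof of Proposition \ref{five}}

Write $Z=Z_F$ and $\xi=\xi_F$, and fix $c\in\CC$. The antimeromorphic function
\[
G(x)=\overline{\xi(x)-c}
\]
commutes with translation by $\Lambda'$. Its fixed points modulo $\Lambda'$ form the fiber $Z^{-1}(c)$. The real Jacobian of $Z$ is $|\xi'|^2-1$. The next lemma and the degree count after it are the argument of \cite{BE}, where $c=0$.

\begin{Lemma}\label{fatou}
At most two points of $Z^{-1}(c)$ satisfy $|\xi'|<1$.
\end{Lemma}

\begin{proof}
The function $G(x)-x$ is bounded outside a union of small disjoint discs around the lattice points. So if $B\subset\CC$ is a bounded domain, each component of $G^{-1}(B)$ is bounded and maps properly onto $B$.

Let $x_0$ be a fixed point with $|\xi'(x_0)|<1$, and let $B_0$ be a small disc around it on which $G$ is a contraction. Let $B_n$ be the component of $G^{-1}(B_{n-1})$ containing $x_0$. Suppose that no $B_n$ contains a zero of $\xi'$. Then each map $B_n\to B_{n-1}$ is an unramified covering, and by induction it is a homeomorphism. The inverses of $G^{2n}:B_{2n}\to B_0$ are holomorphic functions on $B_0$ that omit $\Lambda'$ and fix $x_0$. Their derivatives at $x_0$ are $|\xi'(x_0)|^{-2n}\to\infty$. This contradicts Montel's theorem.

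So the orbit of some zero of $\xi'$ converges to $x_0$. The lemma follows because $\xi'$ has at most two zeros modulo $\Lambda'$.
\end{proof}

The map $Z$ extends to a smooth map $F\to\PP^1$. The only preimage of $\infty$ is $o$, where $Z$ is an orientation preserving local diffeomorphism. Hence $Z$ has degree $1$. By Lemma \ref{fatou}, a regular value has at most two negative preimages, so it has at most five preimages.

Now let $c$ be arbitrary. We first show that $Z^{-1}(c)$ is finite. Otherwise the fixed points of $G$ accumulate at a fixed point. Then the holomorphic function $G\circ G$ is the identity on the complement of the closed countable set $\Lambda'\cup G^{-1}(\Lambda')$, since this complement is connected. But $G$ is not injective there, because it takes every large value near each pole.

Since $\partial Z/\partial\bar x=-1$, the differential $dZ$ never vanishes. So we can choose $v\in\CC^*$ such that $Z$ is transverse to the real line $c+\RR v$ at all points of $Z^{-1}(c)$. Near each such point, the preimage of the line is a smooth real analytic arc. On that arc $Z=c+h(t)v$, where $h$ is analytic and nonconstant and $h(0)=0$. For small $\epsilon>0$, the equation $|h(t)|=\epsilon$ has exactly two solutions near $t=0$. At both we have $h'\ne0$, so both are regular points of $Z$. By compactness, $c\pm\epsilon v$ have no other preimages. They are therefore regular values, and
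\[
2\,\#Z^{-1}(c)=\#Z^{-1}(c+\epsilon v)+\#Z^{-1}(c-\epsilon v)\le10 .
\]
This proves the proposition. \qed

\section{Proof of Proposition \ref{twoadic}}

We bound the number of points by an intersection number in characteristic $2$. This is in the spirit of the $p$-adic bounds for torsion points on curves due to Raynaud, Coleman and Buium.

Let $\mathfrak o\subset\CC$ be the valuation ring and $k$ its residue field. Let $\mathcal F/\mathfrak o$ be the smooth model of $F$, and let
\[
0\to\Ga\to\mathcal U\to\mathcal F\to0
\]
be its universal vector extension \cite{MM}. As a torsor it is nontrivial on both fibers, and $\mathcal U(\CC)=\CC^2/\{(\lambda,\bar\lambda):\lambda\in\Lambda'\}$. Each torsion point $a\in F$ has a unique torsion lift $\tilde a=(a,\bar a)$. The group $\mathcal U$ acts on the associated $\PP^1$-bundle $\mathcal R=\mathcal U\cup\mathcal D$ and preserves the section at infinity $\mathcal D$.

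Since $H^1(\OO_{\mathcal F}(o))=0$, the torsor has a meromorphic section $\psi$ with at most a simple pole along $o$. The pole is present on both fibers, by nontriviality. Thus $\psi$ is a section of $\mathcal R$ with $\psi^*\mathcal D=o$. Let $\mathcal S$ be its image. Over $\CC$ we have $\psi(x)=(x,\xi_F(x)+w_0)$ by Proposition \ref{param}. The hypothesis on the $x_i$ therefore says that
\begin{equation}\label{lifts}
\psi(x_i)-\psi(x_j)=\widetilde{x_i-x_j}.
\end{equation}

Multiplication by $2$ on $\mathcal U_k$ kills $\Ga$, so it factors through a homomorphism $\mathcal F_k\to\mathcal U_k$. Its image is an elliptic curve $Q$, and the composite $\mathcal F_k\to Q\to\mathcal F_k$ is multiplication by $2$. The first map is inseparable, since its differential is zero. The second is not an isomorphism, since the extension does not split. So both have degree $2$, and the first is bijective on points. This has three consequences.
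\begin{enumerate}
\item[(a)] An element of $\mathcal U(k)$ killed by $2$ lies in $\Ga(k)$.
\item[(b)] Each coset of $Q$ meets $\mathcal S_k$ in a scheme of length $2$. Indeed, the coset misses $\mathcal D_k$, and $\mathcal S_k$ is numerically $\mathcal D_k$ plus a fiber.
\item[(c)] $Q$ contains every diagonalizable subgroup scheme of $\mathcal U_k$, since $\mathcal U_k/Q$ is a quotient of $\Ga$.
\end{enumerate}

Let $F^\circ$ be the group of torsion points of $F$ whose reduction has odd order. The reduction is ordinary, so the connected part of $\mathcal F[2^\infty]$ is $\mu_{2^\infty}$. Hence $F^\circ$ is divisible, and the closure in $\mathcal F$ of any finite subgroup $B\subset F^\circ$ is diagonalizable. Over an affine base, an extension of a diagonalizable group by $\Ga$ splits: it has a scheme-theoretic section, and the Hochschild cohomology vanishes \cite[Exp.~I, 5.3.3]{SGA}. So the closure of $B$ lifts to a finite diagonalizable subgroup scheme $\mathcal B\subset\mathcal U$. Its complex points are the $\tilde a$ with $a\in B$.

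\begin{Lemma}\label{integral}
A torsion point $a$ satisfies $\tilde a\in\mathcal U(\mathfrak o)$ if and only if $a\in F^\circ$.
\end{Lemma}

\begin{proof}
The points with $\tilde a\in\mathcal U(\mathfrak o)$ form a group, and we have just seen that it contains $F^\circ$. The group $F^\circ$ is divisible and contains all points of odd order. So any larger torsion group contains a point $a\notin F^\circ$ of order $2$. The reduction of $\tilde a$ would then contradict (a).
\end{proof}

\begin{Lemma}\label{length}
Suppose that all $x_i-x_j$ lie in $F^\circ$. Then $e\le2$. If moreover $x_1$ reduces to $o$, then $e=1$.
\end{Lemma}

\begin{proof}
Let $B$ be generated by the differences. The orbit $\mathcal B\cdot\psi(x_1)$ is a closed subscheme of $\mathcal R$, finite over $\mathfrak o$. So is its intersection $Y$ with $\mathcal S$. By \eqref{lifts}, $Y$ has at least $e$ complex points. By Nakayama's lemma, $Y_k$ has length at least $e$.

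If $x_1$ reduces to $o$, then $Y_k\subset\mathcal S_k\cap\mathcal D_k$, which has length $1$. Otherwise $Y_k$ lies in a coset of $Q$ by (c), and it has length at most $2$ by (b).
\end{proof}

Lemma \ref{length} settles the case of differences of odd order. In general, divide the $x_i$ into those that reduce to $o$ and the others. Differences within the first set lie in $F^\circ$ by definition. Differences within the second set lie in $F^\circ$ by \eqref{lifts} and Lemma \ref{integral}, because there $\psi(x_i)\in\mathcal U(\mathfrak o)$. Applying Lemma \ref{length} to each set gives $e\le1+2$. \qed

\section{Proof of Theorem \ref{main} for $g\ge2$}

Of the preceding results, this section uses only Propositions \ref{equations} and \ref{param}. We also need three standard facts about reduced plane curve singularities; see \cite{DH,GLS}.
\begin{itemize}
\item The total $\delta$-invariant is upper semicontinuous.
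\item In the semiuniversal deformation, the locus where the total $\delta$-invariant is constant has pure codimension $\delta$.
\item The Euler characteristic of a local smoothing equals that of the normalization minus $2\delta$ (Milnor's formula).
\end{itemize}

Let $V$ be a component of $V_{R,L_m,g}$ with $g\ge2$. The second fact gives $\dim V\ge m-(m-g)=g$. Nodality is an open condition, so it suffices to find one nodal member of $V$.

\subsection{Separating the curve into elliptic pieces}

Some member of $V$ passes through $g$ general points of $R$. To see this, take an irreducible $g$-dimensional subvariety $V'\subset V$. Its closure in $|L_m|$ meets any $g$ hyperplanes. Its boundary has dimension less than $g$, so the boundary curves do not pass through $g$ general points.

Fix $z_0\notin\Lambda$, and fix $b_1,\dots,b_g\in\CC$ that are algebraically independent over $\QQ$. For each positive integer $n$, choose $C_n\in V$ passing within distance $1/n$ of each of the points $(z_0,nb_i)$. Write $C_n=C_{H_n}$ with $H_n$ monic of degree $m$. We will pass to subsequences freely, and we will show that $C_n$ is nodal for large $n$.

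Label the roots of $H_n$. Among these roots and the numbers $nb_i$, we may assume that the difference of any two either converges or tends to infinity. This divides the roots into clusters, say of sizes $m_1,\dots,m_e$ and with means $c_{1,n},\dots,c_{e,n}$. Up to a scalar,
\begin{equation}\label{factor}
H_n(X+c_{i,n})=P_{i,n}(X)\prod_\omega(1-X/\omega).
\end{equation}
Here $\omega$ runs over the translated roots of the other clusters, and these tend to infinity. The polynomial $P_{i,n}$ is monic of degree $m_i$, has no term of degree $m_i-1$, and converges to a polynomial $P_i$. So the translate of $C_n$ by $(0,-c_{i,n})$ converges to $(m-m_i)D+C_{P_i}$. The curve $C_{P_i}$ is integral and dominates $E$, so it has geometric genus $g_i\ge1$.

Choose $\rho$ so large that each $C_{P_i}$ is transverse to the boundary of the compact set $W=\{|w-\bar z|\le\rho\}$, and $C_{P_i}\setminus W$ is a smooth disc. This is possible because $C_{P_i}$ meets $D$ transversely at one point. For large $n$ the sets $W_{i,n}=W+(0,c_{i,n})$ are disjoint. Let $\delta_{i,n}$ be the total $\delta$-invariant of $C_n$ in $W_{i,n}$.

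\begin{Lemma}\label{clusters}
We have $e=g$, and $g_i=1$ for all $i$. After renumbering, $c_{i,n}=nb_i+O(1)$. For large $n$ we have $\delta_{i,n}=m_i-1$, and every singular point of $C_n$ lies in some $W_{i,n}$.
\end{Lemma}

\begin{proof}
Let $\Gamma_{i,n}$ be the part of the normalization of $C_n$ lying over $W_{i,n}$. It has one boundary circle and no closed component, so it is connected. Take a smooth member of $|L_m|$ very close to $C_n$. Its part in $W_{i,n}$ is a smoothing of $C_n$, and after translation it is also a smoothing of $C_{P_i}$. Computing its Euler characteristic in both ways gives
\[
\chi(\Gamma_{i,n})-2\delta_{i,n}=(1-2g_i)-2(m_i-g_i).
\]
So $\Gamma_{i,n}$ has genus $m_i-\delta_{i,n}$. Semicontinuity gives $\delta_{i,n}\le m_i-g_i$. The $\Gamma_{i,n}$ are disjoint subsurfaces of a surface of genus $g$, so
\begin{equation}\label{chain}
g\ge\sum_{i=1}^e(m_i-\delta_{i,n})\ge\sum_{i=1}^eg_i\ge e .
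\end{equation}

For each $j\le g$, some cluster stays at bounded distance from $nb_j$. Otherwise the translate of $C_n$ by $(0,-nb_j)$ would converge to $mD+R_o$, which does not contain $(z_0,0)$. Hence $e\ge g$, and equality holds throughout \eqref{chain}. Finally $\sum_i\delta_{i,n}=m-g=\delta(C_n)$, so there are no other singular points.
\end{proof}

\subsection{The perturbation of one piece}

Fix $i$, and write $d=m_i$, $P=P_i$ and $P^{(n)}=P_{i,n}$. We may assume $d\ge2$, since otherwise $C_n$ is smooth in $W_{i,n}$. With $\omega$ as in \eqref{factor}, put $s_k=\sum_\omega\omega^{-k}$ for $k\geq 1$. By Lemma \ref{clusters},
\begin{equation}\label{sums}
\lim_{n\to\infty}n^ks_k=\sum_{j\ne i}\frac{m_j}{(b_j-b_i)^k}\ne0 .
\end{equation}
The sum is nonzero because it is nonempty and the $b_j$ are algebraically independent. This is where we use $g\ge2$.

Translate $C_n$ by $(\kappa s_1,-c_{i,n})$, and keep the name $C_n$. Since $e^{sX}h(z,w)=e^{sw}h(z-\kappa s,w)$, the curve now has the equation
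\[
\Psi_n=e^{s_1X}\prod_\omega(1-X/\omega)\,P^{(n)}(X)\theta
=\Big(1-\frac{s_2}2X^2-\frac{s_3}3X^3\Big)P^{(n)}(X)\theta+O(n^{-4}).
\]
The estimate is Taylor's formula in the variables $1/\omega=O(1/n)$, and it is uniform on compact subsets of $\CC^2$. Choose a norm on the polynomials of degree at most $d+3$, and set
\[
\epsilon_n=\|P^{(n)}-P\|+n^{-2},\qquad M_n=P^{(n)}-P-\Big(\frac{s_2}2X^2+\frac{s_3}3X^3\Big)P .
\]
Then $\epsilon_n\to0$, $\deg(P^{(n)}-P)\le d-2$, and
\begin{equation}\label{Psi}
\Psi_n=\Phi_P+\Phi_{M_n}+O(\epsilon_n^2).
\end{equation}

Let $f(x)=(x,\xi_F(x)+w_0)$ parametrize $C_P$, and let $S\subset F\setminus\{o\}$ be the preimage of the singular locus. Let $\Delta\subset F\setminus\{o\}$ be a union of small disjoint closed discs of equal radius centered at the points of $S$. From now on $\wp=\wp_F$.

\begin{Lemma}\label{graphs}
Near the singular points of $C_P$, and for large $n$, the curve $C_n$ is parametrized by $x\mapsto f(x)+(0,u_n(x))$ with $x\in\Delta$. Here $u_n$ is holomorphic and tends to $0$ uniformly.
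\end{Lemma}

\begin{proof}
The branches of $C_P$ are graphs over the $z$-axis. So in a suitable small bidisc around a singular point $q$, both $C_P$ and $C_n$ are given by Weierstrass polynomials in $w$. By Rouch\'e's theorem, the discriminant for $C_n$ has the same number of zeros as the discriminant for $C_P$, namely $2\delta(C_P,q)$. This number is also twice the total $\delta$-invariant of $C_n$ in the bidisc, plus the total ramification of its normalization over the $z$-disc.

Now sum over $q$. By Lemma \ref{clusters}, both total $\delta$-invariants equal $d-1$. So there is no ramification, and $C_n$ is a union of graphs in each bidisc. These graphs converge to the branches of $C_P$ over the boundary circle, and hence over the whole disc.
\end{proof}

\begin{Proposition}\label{perturbation}
On $\Delta$ we have $u_n=v_n+O(n^{-4})$, where
\[
v_n=\alpha_0+\alpha_1\wp+\alpha_2\wp'+\alpha_3\wp^2 .
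\]
The coefficients depend on $n$ and are $O(n^{-2})$. Both $n^2\alpha_2$ and $n^3\alpha_3$ have finite nonzero limits.
\end{Proposition}

\begin{proof}
For a polynomial $M$ of degree at most $d+3$, put
\[
T(M)=-\frac{\Phi_M}{\partial_w\Phi_P}\circ f=-\frac{\Phi_M}{\Phi_{P'}}\circ f .
\]
This is a meromorphic function on $F$, holomorphic outside $S\cup\{o\}$. Near $x=0$ we have $w=d\kappa/x+O(1)$ and $\theta(x)=x+O(x^3)$. So along $f$,
\[
X^k\theta=(d-k)\kappa w^{k-1}+O(w^{k-2}),\qquad \Phi_{P'}=d\kappa w^{d-2}+O(w^{d-3}).
\]
It follows that
\begin{equation}\label{order}
T(X^k)=\frac{k-d}{d}\,w^{k-d+1}+O(w^{k-d}).
\end{equation}

On $\partial\Delta$ the function $\partial_w\Phi_P\circ f$ does not vanish. Substitute the parametrization of Lemma \ref{graphs} into \eqref{Psi}. On $\partial\Delta$ this gives first $u_n=O(\epsilon_n)$ and then
\begin{equation}\label{linear}
u_n=T(M_n)+O(\epsilon_n^2).
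\end{equation}
Let $\Pi(M)$ be the collection of principal parts of $T(M)$ at the points of $S$. Then $\Pi$ is a linear map of finite-dimensional spaces that does not depend on $n$. Since $u_n$ is holomorphic on $\Delta$, Cauchy's formula and \eqref{linear} give $\Pi(M_n)=O(\epsilon_n^2)$.

The map $\Pi$ is injective on polynomials of degree at most $d-2$. Indeed, for such a polynomial $M\ne0$, formula \eqref{order} shows that $T(M)$ is a nonzero function vanishing at $o$, so it has a pole in $S$. Therefore $\|P^{(n)}-P\|=O(n^{-2}+\epsilon_n^2)$. As $\epsilon_n\to0$, we conclude that $\epsilon_n=O(n^{-2})$.

We can now choose $\widehat M_n\in\ker\Pi$ with $\widehat M_n-M_n=O(n^{-4})$. Let $v_n=T(\widehat M_n)$. By \eqref{order} it lies in $H^0(\OO_F(4o))$, which has the basis $1,\wp,\wp',\wp^2$. Its coefficients are $O(n^{-2})$. By \eqref{linear} and the maximum principle, $u_n-v_n=O(n^{-4})$ on $\Delta$.

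The coefficients of $X^{d+3}$ and $X^{d+2}$ in $\widehat M_n$ are $-s_3/3+O(n^{-4})$ and $-s_2/2+O(n^{-3})$. Comparing the coefficients of $x^{-4}$ and $x^{-3}$ by means of \eqref{order}, we obtain
\[
\alpha_3=-d^3\kappa^4s_3+O(n^{-4}),\qquad \alpha_2=\tfrac12d^2\kappa^3s_2+O(n^{-3}).
\]
The last assertion now follows from \eqref{sums}.
\end{proof}

\subsection{Excluding tangencies and triple points}

Suppose that for infinitely many $n$ the piece under consideration has a singular point that is not a node. After passing to a subsequence, these points converge to a singular point $q$ of $C_P$. In coordinates $(t,y)$ centered at $q$, the curve $C_n$ is the union of the graphs
\[
y=\varphi_x(t)+u_n(x+t),\qquad x\in f^{-1}(q),
\]
with $\varphi_x$ as in \eqref{branch}. So we may assume that, at a point $(t_n,y_n)\to(0,0)$, either two fixed graphs are tangent or three fixed graphs meet. By Proposition \ref{perturbation} and Cauchy's estimate, $u_n$ and $u_n'$ are $O(n^{-2})$ near $S$.

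\begin{enumerate}
\item[A.] Suppose that two graphs are tangent. Then their limits are tangent. By Proposition \ref{param}, they belong to points $\pm x\notin F[2]$, and $\varphi_x-\varphi_{-x}$ vanishes to order exactly $2$. Equality of the slopes at $t_n$ gives $t_n=O(n^{-2})$. Equality of the values then gives
\[
2\alpha_2\wp'(x)=v_n(x)-v_n(-x)=O(n^{-4}).
\]
Since $\wp'(x)\ne0$, this contradicts Proposition \ref{perturbation}.

\item[B.] Suppose that the graphs belonging to $x_1,x_2,x_3$ meet. The slopes $\xi_F'(x_j)$ are not all equal, because $\wp$ has degree $2$. Hence $t_n$ and $y_n$ are $O(n^{-2})$. It follows that the function
\[
v_n+t_n\xi_F'-y_n\in H^0(\OO_F(4o))
\]
is $O(n^{-4})$ at each of $x_1,x_2,x_3$. Its coefficients of $\wp'$ and $\wp^2$ are still $\alpha_2$ and $\alpha_3$.

The kernel of evaluation at $x_1,x_2,x_3$ is $H^0(\OO_F(4o-x_1-x_2-x_3))$, which has dimension one. So some nontrivial linear combination of the coefficients of $\wp'$ and $\wp^2$ vanishes on this kernel, and therefore factors through the evaluation map. We obtain $(\ell_2,\ell_3)\ne(0,0)$, independent of $n$, with
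\[
\ell_2\alpha_2+\ell_3\alpha_3=O(n^{-4}).
\]
By Proposition \ref{perturbation}, multiplying by $n^2$ gives $\ell_2=0$, and then multiplying by $n^3$ gives $\ell_3=0$. This is a contradiction.
\end{enumerate}

Thus, for large $n$, each of the $g$ pieces has only nodes. By Lemma \ref{clusters} the curve $C_n$ is nodal, and Theorem \ref{main} is proved. \qed

\end{document}
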